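# Exact Coulomb Monte-Carlo at Constant Cost per Move

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a Monte-Carlo algorithm for charged hard-core particles in the continuum, based on an auxiliary electric field constrained by Gauss' law. It samples the periodic Coulomb energy with no discretization error, at an expected cost per trial move that is independent of the number of particles. We prove that the autocorrelation time of every particle observable, and the relaxation time of the whole chain, exceed those of the Metropolis algorithm by at most a factor $1+\varepsilon$. This holds at any temperature and system size. The key estimate shows that the memory stored in the field is made harmless by a fixed number of linear-cost field updates per sweep.

## 1. Introduction

A Metropolis move of one charge alters its interaction with all $N-1$ others. Hierarchical methods bring the cost of the move down to $O(\log N)$ at fixed accuracy [1–3]. The cell-veto method [4] decides a move in $O(1)$ operations, but for Coulomb forces the step must shrink as the system grows. In its event-chain form, moving every particle a fixed distance costs $O(N\log N)$ in a locally neutral system [5].

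Maggs and Rossetto [6] reached $O(1)$ per move by replacing the potential with a fluctuating field that obeys Gauss' law. Levrel, Alet, Rottler and Maggs [7] described charge spreading, off-lattice moves [8] and cluster updates for this field. The approach has two drawbacks. The interaction is only a grid approximation to Coulomb's law. The field also remembers past moves: in lattice gases, trails of flux can suppress the mobility long before the acceptance rate falls [9]. The evidence for efficiency comes from simulations and approximate theories, and we know of no bound comparing the dynamics with that of the Metropolis algorithm.

Here we remove both drawbacks. The grid error is corrected exactly by stochastic vetoes, and the slowing down due to the field is bounded uniformly in $N$. The result is Metropolis efficiency at $O(N)$ work per sweep, which is the optimal order.

## 2. A local algorithm can match Metropolis dynamics

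Lengths are measured in hard-core diameters and energies in units of $k_BT$. A periodic cube of side $L$ contains $N$ particles at positions $X=\{\mathbf r_i\}$, with density $\phi=N/L^3$. Their valences satisfy $|q_i|\le1$ and $\sum_iq_i=0$. We wish to sample $\pi\propto e^{-H}$, where

$$
H(X)=U_s(X)+\Gamma\sum_{i<j}q_iq_j\,G_L(\mathbf r_i-\mathbf r_j). \tag{1}
$$

Here $\Gamma=4\pi\ell_B$, with $\ell_B$ the Bjerrum length, and $G_L$ is the zero-mean periodic Green function of $-\nabla^2$. Up to a constant, the sum is the Ewald energy with conducting boundaries. The energy $U_s$ contains the hard core and any other terms, bounded below, whose change under a single-particle move costs $O(1)$ to evaluate.

The *reference chain* picks a particle uniformly and draws a displacement from a symmetric law $\mu$ supported in the unit ball. It accepts with probability $A_0=\min(1,e^{-\Delta H})$.

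Time is counted in sweeps, each containing on average $N$ trials. If a chain with transition operator $P$ makes $n_s$ steps per sweep, we put $\mathcal L=n_s(P-1)$, which amounts to making the steps at Poisson times. For an observable $O(X)$ with zero mean and finite variance, define

$$
\hat C(s)=\int_0^\infty e^{-st}\langle O(0)O(t)\rangle\,dt=\langle O\,(s-\mathcal L)^{-1}O\rangle . \tag{2}
$$

The ratio $\hat C(0)/\langle O^2\rangle$ is the integrated autocorrelation time. The inverse spectral gap of $-\mathcal L$ is the relaxation time $t_{\rm rel}$. Either may be infinite. A superscript $0$ denotes the reference chain.

We count as unit cost an operation on real numbers, a memory access, a standard random draw, and an evaluation of the pair potential. The last involves only one fixed function, since $G_L(\mathbf r)=L^{-1}G_1(\mathbf r/L)$. Throughout, $p\ge2$ is a fixed integer, and $C,c$ are positive constants depending only on $p$.

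**Theorem.** *Let $0<\varepsilon\le1$ and $Q=(1+\Gamma)/\varepsilon^2$. There is a reversible chain on the positions and an auxiliary field, using the trial law $\mu$, with the following properties.*

1. *The marginal of its stationary distribution on the positions is exactly $\pi$.*
2. *From any state, the expected work per sweep is at most*
$$
CN\left(Q^{1+4/(p-1)}+\varepsilon/\phi\right). \tag{3}
$$
3. *For every observable $O$ and every $s\ge0$,*
$$
\hat C^0(s)\le\hat C(s)\le(1+\varepsilon)\hat C^0(s),\qquad
t^0_{\rm rel}\le t_{\rm rel}\le(1+\varepsilon)\,t^0_{\rm rel}. \tag{4}
$$

No screening or conductivity is assumed, so the theorem covers crystals, bonded molecules and immobilized charges. For large $p$ the cost is nearly linear in $\Gamma$. This is close to the scaling found for charge spreading in [7], but here the interaction is left unchanged.

The theorem is a comparison, and does not say that the reference chain itself relaxes quickly. We have not optimized the constants or run simulations, and make no claim about the size at which the method overtakes tree codes.

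### 2.1 Monte-Carlo sampling

#### Discretization

Take a grid of spacing $a\ge1$ with $n=L/a=2^m$ sites per side, $m\ge1$, and put $M=n^3$. We now work in grid units, with positions $u_i=\mathbf r_i/a$ and charges $z_i=q_i\sqrt{\Gamma/a}$. The pair energy is then $z_iz_jG_n(u_i-u_j)$, and displacements satisfy $|d|\le1/a$. Because of the hard core, a grid cell holds at most $\nu=\lceil16a^3\rceil$ particles.

Let $B_p$ be the centred B-spline of degree $p$, and let $W(u)=\prod_\alpha B_p(u_\alpha)$. All kernels are periodized. The field component $E_\alpha(x)$ lives on the link from $x$ to $x+\hat\alpha$, and is constrained by

$$
\operatorname{div}E(x)=\sum_\alpha\left[E_\alpha(x)-E_\alpha(x-\hat\alpha)\right]=\rho(x)=\sum_iz_iW(u_i-x). \tag{5}
$$

Its energy is $\frac12\|E\|^2$, where the norm comes from the scalar product

$$
(E,E')=\sum_{\alpha,x}E_\alpha(x)\,(K_\alpha E'_\alpha)(x).
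$$

Each $K_\alpha$ is a symmetric convolution of bounded range, with symbol $1\le K_\alpha(k)\le C$. It is specified in Section 3. We write $|E|_1$, $|E|_2$ and $E\cdot E'$ for the ordinary norms and scalar product.

Let $\mathcal T$ be the space of divergence-free fields, including the uniform ones. Decompose $E=E^\parallel(X)+\mathbf e$, with $\mathbf e\in\mathcal T$ and $E^\parallel$ orthogonal to $\mathcal T$ for $(\cdot,\cdot)$. Then $KE^\parallel$ is a gradient, and Fourier transformation gives $\|E^\parallel\|^2=\sum_{i,j}z_iz_jG^g(u_i,u_j)$, where

$$
G^g(u,v)=\sum_{x,y}W(u-x)\,g_n(x-y)\,W(v-y),
$$

$$
g_n(x)=\frac1M\sum_{k\ne0}\frac{e^{ik\cdot x}}{\Omega(k)},\qquad
\Omega(k)=\sum_\alpha\frac{4\sin^2(k_\alpha/2)}{K_\alpha(k)}. \tag{6}
$$

The function $g_n$ is tabulated once, in time $O(M\log M)$. The grid error

$$
R(u,v)=G_n(u-v)-G^g(u,v)
$$

can then be evaluated in $O(1)$ operations. We give the pair $(X,E)$ the energy

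$$
\mathcal H=U_s+\tfrac12\|E\|^2-\tfrac12\sum_iz_i^2G^g(u_i,u_i)+\sum_{i<j}z_iz_jR(u_i,u_j)
=H(X)+\tfrac12\|\mathbf e\|^2. \tag{7}
$$

Under the weight $e^{-\mathcal H}$ on the constraint (5), $X$ has law $\pi$ and $\mathbf e$ is an independent standard Gaussian vector in $\mathcal T$. The algorithm stores only $E$ and never computes its decomposition.

#### Particle motion

When particle $i$ moves along $u(\theta)=u_i+\theta d$, $0\le\theta\le1$, we replace $E$ by $E-J$. We use the charge-conserving current familiar from plasma codes [10]:

$$
J_\alpha(x)=z_id_\alpha\int_0^1B_{p-1}\!\left(u_\alpha(\theta)-x_\alpha-\tfrac12\right)\prod_{\beta\ne\alpha}B_p\!\left(u_\beta(\theta)-x_\beta\right)d\theta . \tag{8}
$$

The identity $B_p'(y)=B_{p-1}(y+\frac12)-B_{p-1}(y-\frac12)$ gives $\operatorname{div}J=-\Delta\rho$, so Gauss' law is preserved. The current changes sign when the move is reversed. It is supported within a bounded distance of $u_i$, and it costs $O(1)$ to compute because the integrand is piecewise polynomial.

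The splines form a partition of unity, so $|J|_1\le\sqrt{3\Gamma/a^3}$. Hence

$$
\|J\|\le\tau,\qquad \tau=C\sqrt{\Gamma/a^3}. \tag{9}
$$

We also need a bound on all the currents taken together. For any allowed $X$ and any coefficients $\lambda_{i,d}$,

$$
\Big\|\sum_i\int\lambda_{i,d}\,J_{i,d}\,d\mu\Big\|^2\le\kappa\sum_i\int\lambda_{i,d}^2\,d\mu,\qquad\kappa=C\Gamma. \tag{10}
$$

To see this, apply the Cauchy–Schwarz inequality on each link:

$$
\Big(\sum_i\int\lambda J\,d\mu\Big)^2\le\Big(\sum_i\int|J|\,d\mu\Big)\Big(\sum_i\int\lambda^2|J|\,d\mu\Big).
$$

At most $C\nu$ particles can reach the link, so the first factor is at most $C\nu\sqrt{\Gamma/a^3}$. Summing the second factor over links and using $K_\alpha\le C$ gives $\kappa=C\nu\Gamma/a^3$, which is (10).

#### Distant particles

Fix an integer $b\ge2$. Call particle $j$ *distant* if its cell is offset by $w$, with $|w|_\infty>b$, from the cell containing the midpoint $u_i+d/2$. Offsets are taken in the minimum-image convention. The reverse move has the same distant particles.

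Let $\Delta_j$ be the change of $z_iz_jR(u_i,u_j)$ for a distant particle. Let $\Delta_0$ be the change of all the remaining terms in $\mathcal H$, which is computed directly in $O(\nu b^3)$ operations. We accept with the factorized filter [11]

$$
A=\exp\Big(-\Delta_0^+-\sum_{j\ \rm distant}\Delta_j^+\Big),\qquad y^+=\max(y,0). \tag{11}
$$

The move sends $\mathbf e$ to $\mathbf e-J^\perp$, where $J^\perp$ is the orthogonal projection of $J$ on $\mathcal T$. Thus the map $(X,\mathbf e,d)\mapsto(X',\mathbf e-J^\perp,-d)$ is a measure-preserving involution. It reverses the sign of each $\Delta$ in (11), so the forward and backward acceptance probabilities have ratio $e^{-\Delta\mathcal H}$. Detailed balance follows, and with it part 1 of the theorem for the particle moves.

Section 3 shows that, at periodic distance $r\ge1$,

$$
|\nabla_uR(u,v)|\le C\,r^{-p-2}. \tag{12}
$$

A distant particle stays at least $|w|_\infty/2$ from the path of the move. Therefore $|\Delta_j|\le\Lambda_w=C\Gamma a^{-2}|w|^{-p-2}$, and

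$$
\sum_j|\Delta_j|\le\eta=\nu\sum_{|w|_\infty>b}\Lambda_w\le C\,\Gamma a\,b^{1-p}. \tag{13}
$$

For the bare Coulomb force this sum would grow with the size of the box. It is bounded here because the field carries the long-range part of the interaction.

The distant factors in (11) are sampled by cell vetoes [4, 12]. Store the particles of each cell in $\nu$ slots, and draw a Poisson number of probes with mean $\eta$. Each probe selects a slot at offset $w$ with probability $\Lambda_w/\eta$, using a precomputed alias table. If the slot holds particle $j$, the probe vetoes the move with probability $\Delta_j^+/\Lambda_w$.

The number of vetoes is Poisson with mean $\sum_j\Delta_j^+$, so this implements (11) exactly. A whole trial has expected cost $O(\nu b^3+\eta)$.

#### Transverse field

Section 4 constructs an update $P_F$ that costs $O(M)$, leaves $X$ fixed, and acts on $\mathbf e$ independently of $X$. It is reversible for the Gaussian law, and satisfies

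$$
\langle h\,(1-P_F)h\rangle\ge c_0\langle h^2\rangle \tag{14}
$$

for every function $h(\mathbf e)$ of zero mean. The constant $c_0>0$ depends only on $p$.

One step of the algorithm is a particle trial with probability $N/(N+\gamma)$, and an application of $P_F$ otherwise. A sweep of $N+\gamma$ steps thus contains on average $N$ trials and $\gamma$ field updates.

### 2.2 Large scale dynamics

Write $\mathcal L=\mathcal L_P+\gamma(P_F-1)$. The Dirichlet form $\mathcal E(f)=-\langle f\mathcal Lf\rangle$ is the sum of

$$
\mathcal E_P(f)=\frac12\Big\langle\sum_i\int A\,(\delta f)^2\,d\mu\Big\rangle
\quad\text{and}\quad
\mathcal E_F(f)=\gamma\langle f(1-P_F)f\rangle,
$$

where $\delta f$ is the change of $f$ under the trial move. The form $\mathcal E^0$ of the reference chain is given by the first expression with $A_0$ in place of $A$.

Let $\Pi$ denote the average over $\mathbf e$ at fixed $X$. We decompose a square-integrable function as $f=g+h$, with $g=\Pi f$. By (14),

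$$
\mathcal E_F(f)\ge c_0\gamma\langle h^2\rangle. \tag{15}
$$

#### Acceptance rate

By (7), $\Delta_0=\Delta H-\sum_j\Delta_j+Z$, where

$$
Z=\tfrac12\|J^\perp\|^2-(\mathbf e,J^\perp).
$$

At fixed $X$ this variable is Gaussian, with mean equal to half its variance, as in the penalty method [13]. Its variance is at most $\tau^2$. Gaussian integration gives $\Pi e^{-Z}=1$ and

$$
\Pi e^{-Z^+}=\operatorname{erfc}\big(\|J^\perp\|/\sqrt8\big).
$$

Subadditivity of $y^+$ gives $A\ge A_0\,e^{-Z^+-\eta}$. In the other direction, Jensen's inequality for the concave function $\min(1,\cdot)$ gives $\Pi e^{-\Delta_0^+}\le e^{-(\Delta_0-Z)^+}$, and hence $\Pi A\le A_0$. For any function $g(X)$ we therefore have

$$
e^{-\eta}\operatorname{erfc}(\tau/\sqrt8)\,\mathcal E^0(g)\le\mathcal E_P(g)\le\mathcal E^0(g). \tag{16}
$$

#### Memory of the field

Equation (16) would settle the matter if $\mathbf e$ were redrawn before every trial, but that would cost $O(M)$ per move. We must show that $O(1)$ updates per *sweep* suffice. Bounding the effect of each of the $N$ trials separately loses a factor $N$, so we treat them together.

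Take $g(X)$ bounded and fix $X$. Then

$$
\mathcal L_Pg=\sum_i\int A_{i,d}\,\delta g_{i,d}\,d\mu
$$

depends on $\mathbf e$ only through the variables $Z$. Each $A$ is Lipschitz in $\mathbf e$, with gradient $A\,\mathbf 1_{\{\Delta_0>0\}}J^\perp$ almost everywhere. It follows that

$$
\nabla_{\mathbf e}\mathcal L_Pg=\sum_i\int\lambda_{i,d}\,J^\perp_{i,d}\,d\mu,\qquad
\lambda_{i,d}^2\le A_{i,d}\,(\delta g_{i,d})^2,
$$

where we used $A^2\le A$. Projection on $\mathcal T$ does not increase the norm, so (10) bounds this gradient.

The Gaussian Poincaré inequality [14] states that $\operatorname{Var}F\le\langle\|\nabla F\|^2\rangle$ for a standard Gaussian vector in any dimension. Applying it at fixed $X$ and then averaging over $X$, we obtain

$$
\big\langle\left[(1-\Pi)\mathcal L_Pg\right]^2\big\rangle\le2\kappa\,\mathcal E_P(g). \tag{17}
$$

Since $\mathcal L_P$ is a bounded operator, this extends to all square-integrable $g$.

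Now let $f=g+h$ as above. Because $\Pi h=0$, the bilinear form associated with $\mathcal E_P$ satisfies

$$
\mathcal E_P(g)=\mathcal E_P(g,f)-\mathcal E_P(g,h)
=\mathcal E_P(g,f)+\langle h\,(1-\Pi)\mathcal L_Pg\rangle .
$$

We apply the Cauchy–Schwarz inequality to both terms and use (17) and (15):

$$
\sqrt{\mathcal E_P(g)}\le\sqrt{\mathcal E_P(f)}+\sqrt{2\kappa\langle h^2\rangle}
\le\sqrt{\mathcal E_P(f)}+\sqrt{\frac{2\kappa}{c_0\gamma}\,\mathcal E_F(f)} .
$$

One more application of the same inequality, together with (16), gives the central estimate:

$$
\boxed{\ \mathcal E^0(\Pi f)\le\Theta\,\mathcal E(f),\qquad
\Theta=\frac{e^{\eta}}{\operatorname{erfc}(\tau/\sqrt8)}\left(1+\frac{2\kappa}{c_0\gamma}\right).\ } \tag{18}
$$

The three factors in $\Theta$ account for the vetoes, the barrier to a single move, and the memory of the field. None of them depends on $N$.

To pass to correlation functions we use the standard variational formula for a reversible chain,

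$$
\hat C(s)=\sup_f\left\{2\langle Of\rangle-s\langle f^2\rangle-\mathcal E(f)\right\},\qquad s>0.
$$

Restricting the supremum to functions of $X$ and using (16) gives $\hat C\ge\hat C^0$. For general $f$ we have $\langle Of\rangle=\langle Og\rangle$, while (18) gives

$$
s\langle f^2\rangle+\mathcal E(f)\ge\Theta^{-1}\left[s\langle g^2\rangle+\mathcal E^0(g)\right].
$$

Hence $\hat C\le\Theta\hat C^0$. The case $s=0$ follows by monotone convergence.

The same restriction gives $t_{\rm rel}\ge t^0_{\rm rel}$. Finally, $\operatorname{Var}f=\operatorname{Var}g+\langle h^2\rangle$, so (15) and (18) imply

$$
t_{\rm rel}\le\Theta\,t^0_{\rm rel}+\frac1{c_0\gamma}. \tag{19}
$$

The argument also applies to the lattice gas of [6, 7], with at most one charge per site and $L$ a power of two. There $K=1$ and $\eta=0$. One may take $\tau^2=\Gamma$, and also $\kappa=\Gamma/3$, since each link is crossed by at most two trial moves of weight $1/6$. Combined with $P_F$, the original single-link move is therefore slower than Metropolis by a factor that is independent of size.

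#### Choice of parameters

Put $a_0^3=C_1Q$ with $C_1\ge1$. If $L<2a_0$ then $N\le CQ$, and the reference chain with direct summation already satisfies the theorem. Otherwise choose $a\in[a_0,2a_0)$ so that $L/a$ is a power of two, and set

$$
b=\big\lceil C_2\,Q^{4/(3p-3)}\big\rceil,\qquad\gamma=C_3(1+\Gamma)/\varepsilon .
$$

Take $C_1$, then $C_2$ and $C_3$, large enough in terms of $p$. Equations (9), (10) and (13) then give

$$
\tau\le\frac\varepsilon{10},\qquad\eta\le\frac\varepsilon{20},\qquad
\frac{2\kappa}{c_0\gamma}\le\frac\varepsilon{10},\qquad\frac1{c_0\gamma}\le\frac\varepsilon4 .
$$

Since $\operatorname{erfc}(\tau/\sqrt8)\ge1-\tau/\sqrt{2\pi}$, we have $\Theta\le1+\varepsilon/2$.

A function $g$ of a single particle's position has $\mathcal E^0(g)\le2\operatorname{Var}g$, by reversibility. Thus $t^0_{\rm rel}\ge\frac12$, and (19) completes the proof of (4).

A trial costs $O(\nu b^3)=O(Q^{1+4/(p-1)})$. The field updates cost $O(\gamma M)=O(\gamma N/\phi a^3)=O(N\varepsilon/\phi)$ per sweep. This proves (3). It remains to establish (12) and (14).

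## 3. Controlling the discretization error

As in particle-mesh methods [15], we choose the field energy to compensate for both the splines and the finite differences. The compensation is needed only at long wavelengths, so it can be made local.

#### Field energy

Put $\sigma(k)=\sin(k/2)/(k/2)$, so that $\hat W(k)=\prod_\alpha\sigma(k_\alpha)^{p+1}$. In the variable $y=\sin^2(k/2)$,

$$
\sigma(k)^{-2j}=\left(\frac{\arcsin\sqrt y}{\sqrt y}\right)^{2j}
$$

is a power series with non-negative coefficients and constant term one. Let $P_j(k)$ be its truncation at degree $p$ in $y$, and define

$$
K_\alpha(k)=P_p(k_\alpha)\prod_{\beta\ne\alpha}P_{p+1}(k_\beta).
$$

This is a trigonometric polynomial with $1\le K_\alpha\le C$, as required. Near $k=0$ it equals $\sigma(k_\alpha)^2\hat W^{-2}\left(1+O(|k|^{2p+2})\right)$. Substituting in (6),

$$
\Omega(k)=k^2\hat W(k)^2\left(1+O(|k|^{2p+2})\right). \tag{20}
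$$

Also $\Omega\ge ck^2$ throughout the Brillouin zone.

#### Interpolation

Define $S(k,u)=\sum_{x\in\mathbb Z^3}W(u-x)e^{-ik\cdot(u-x)}$. Then

$$
G^g(u,v)=\frac1M\sum_{k\ne0}e^{ik\cdot(u-v)}\,\frac{S(k,u)\overline{S(k,v)}}{\Omega(k)} .
$$

The function $S$ is periodic in $u$, with Fourier coefficients $\hat W(k+2\pi j)$, $j\in\mathbb Z^3$. For $j\ne0$ these vanish to order $p+1$ at $k=0$; this is the Strang–Fix property of splines [16]. The Taylor coefficients of $S-\hat W$ in $k$ therefore vanish up to order $p$, for every $u$.

Moreover $W$ is continuously differentiable with compact support. So every $k$-derivative of $S$ and of $\nabla_uS$ is bounded uniformly in $u$, and

$$
S=\hat W+O(|k|^{p+1}),\qquad\nabla_uS=O(|k|^{p+1}). \tag{21}
$$

#### Decay of the residual force

Let $\chi$ be a smooth radial cutoff, equal to one for $|k|\le1$ and zero for $|k|\ge2$. We split the Fourier sums for $G_n$ and $G^g$ using $\chi$ and $1-\chi$.

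The function $(1-\chi)/\Omega$ is smooth on the Brillouin torus, so its Fourier coefficients decay faster than any power. All sufficiently high derivatives of $k(1-\chi)/k^2$ are integrable on $\mathbb R^3$, so its transform also decays faster than any power, away from the origin. The short-wavelength parts of $\nabla_uG^g$ and $\nabla_uG_n$ are periodizations of these kernels, with a local spline sum in the first case. Both obey (12).

The long-wavelength part of $\nabla_uR$ is $M^{-1}\sum_{k\ne0}e^{ik\cdot(u-v)}F(k)$, where

$$
F(k)=\chi(k)\,\frac{ik\,\Omega-k^2\left(ikS(k,u)+\nabla_uS(k,u)\right)\overline{S(k,v)}}{k^2\,\Omega}.
$$

Regard $u$ and $v$ in $F$ as fixed parameters. By (20) and (21), the numerator is smooth and vanishes to order $p+3$ at the origin. The denominator is smooth and comparable to $|k|^4$. Every derivative of $F$ of order $j$ is therefore bounded by $C_j|k|^{p-1-j}$, uniformly in $u$ and $v$. In particular $F$ extends continuously with $F(0)=0$.

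Divide $F$ smoothly into shells $|k|\sim2^{-l}$, $l\ge0$. After $p+3$ integrations by parts, the inverse transform of shell $l$ is bounded by

$$
C\,2^{-l(p+2)}\left(1+2^{-l}|x|\right)^{-p-3}.
$$

Summing over $l$ gives $|\check F(x)|\le C(1+|x|)^{-p-2}$. Since $p+2>3$, Poisson summation applies:

$$
\frac1M\sum_ke^{ik\cdot(u-v)}F(k)=\sum_{j\in\mathbb Z^3}\check F(u-v+nj).
$$

The nearest image contributes at most $Cr^{-p-2}$. The others together contribute at most $Cn^{-p-2}\le Cr^{-p-2}$. This proves (12), uniformly in the size of the box.

## 4. Multigrid sampling for the electric field

Plaquette updates relax the field diffusively, so they cannot give (14) at cost $O(M)$. The cluster algorithm of [7] was observed to relax all Fourier modes at similar rates, but we need a proved bound for all functions of the field.

We use instead multigrid Monte-Carlo [17], whose grid-independent convergence for scalar Gaussian fields is known [18]. Hierarchical loop updates have also been used to solve Poisson's equation deterministically [19]. The proof below adapts the usual theory of subspace corrections [20] to the constrained field.

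#### Loops of all sizes

Choose an axis uniformly at random, call it 3, and choose a uniformly random lattice origin $o$. For a scalar function $\psi$, put

$$
\operatorname{curl}\psi=(\nabla_2\psi,\,-\nabla_1\psi,\,0),
$$

with backward differences. This field lies in $\mathcal T$. With $T_\ell(y)=(1-2^{-\ell}|y|)^+$, define

$$
\psi_{\ell,y}(x)=T_\ell(x_1-y_1)\,T_\ell(x_2-y_2)\,\delta_{x_3,y_3},\qquad v_{\ell,y}=\operatorname{curl}\psi_{\ell,y},
$$

for $0\le\ell<m$ and $y\in o+(2^\ell\mathbb Z\times2^\ell\mathbb Z\times\mathbb Z)$. Level zero consists of ordinary plaquettes. At each level $\sum_y\psi_{\ell,y}=1$, and

$$
|v_{\ell,y}|_2^2=\frac{8+4^{1-\ell}}3\in\left[\tfrac83,4\right].
$$

List the three uniform fields, followed by the loops in order of increasing level. Normalize them in $\|\cdot\|$ and call them $\hat v_1,\dots,\hat v_I$. The uniform fields are orthogonal to each other and to the loops.

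The heat bath in direction $\hat v_j$ is

$$
E\to E+\left[\xi-(E,\hat v_j)\right]\hat v_j,
$$

with $\xi$ a standard normal variable. Since $(E,\hat v_j)=(\mathbf e,\hat v_j)$, it acts only on $\mathbf e$. The update $P_F$ applies these heat baths in order and then in reverse order, so it is reversible.

The work is organized as a V-cycle. Each $\psi_{\ell+1,y}$ is a fixed combination of nine functions at level $\ell$, and each loop has a non-zero scalar product with only $O(1)$ loops of its own level. These products are precomputed. We store the numbers $(E,v_{\ell,y})$ at the current level, so that a heat bath costs $O(1)$. On passing to a coarser level we combine these numbers. On returning we interpolate the accumulated increments and correct the stored numbers. The field itself is modified only at level zero. Level $\ell$ has $M/4^\ell$ variables, so the total cost is $O(M)$.

#### Every mode is reached

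We first show that, averaged over the axis and origin,

$$
\overline{\sum_j(\mathbf e,\hat v_j)^2}\ge c\,\|\mathbf e\|^2\qquad\text{for all }\mathbf e\in\mathcal T. \tag{22}
$$

Let $V$ be the ordinary orthogonal projection of $K\mathbf e$ on $\mathcal T$. Then $(\mathbf e,v)=V\cdot v$ for $v\in\mathcal T$. From $\|\mathbf e\|^2=V\cdot\mathbf e\le|V|_2\|\mathbf e\|$ we get $|V|_2\ge\|\mathbf e\|$. It suffices to bound the left side of (22) below by $c|V|_2^2$. The uniform fields take care of the mode $k=0$.

A given site is a loop centre at level $\ell$ with probability $4^{-\ell}$. Put $D_\alpha=1-e^{-ik_\alpha}$, and use unitary Fourier components for $V$. The average over the origin of $\sum_y(V\cdot v_{\ell,y})^2$ is then

$$
4^{-\ell}\sum_k\hat T_\ell(k_1)^2\,\hat T_\ell(k_2)^2\,\big|\bar D_2V_1-\bar D_1V_2\big|^2,\qquad
\hat T_\ell(k)=\frac{\sin^2(2^\ell k/2)}{2^\ell\sin^2(k/2)} .
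$$

For each $k\ne0$ keep only the level with $\pi/2<2^\ell|k|_\infty\le\pi$. It exists because $2\pi/n\le|k|_\infty\le\pi$. At this level $\hat T_\ell(k_\alpha)\ge(4/\pi^2)2^\ell$ for all three components.

Since $\sum_\alpha D_\alpha V_\alpha=0$, Lagrange's identity shows that the last factor, summed over the three axes, equals

$$
|D|^2|V(k)|^2\ge\frac4{\pi^2}k^2|V(k)|^2.
$$

Each mode thus contributes at least $c\,4^\ell k^2|V(k)|^2\ge c|V(k)|^2$. The loops have bounded norm, so (22) follows.

#### Different levels interfere weakly

We next bound the matrix with entries $|(\hat v_j,\hat v_{j'})|$, for a fixed axis and origin. For $\ell'\le\ell$, summation by parts gives

$$
(v_{\ell,y},v_{\ell',y'})=-\sum_x\psi_{\ell',y'}(x)\left[(K_1\partial_2^2+K_2\partial_1^2)\psi_{\ell,y}\right](x),
$$

where $\partial_\alpha^2$ is the second difference. The function $\partial_1^2\psi_{\ell,y}$ is supported on three line segments, and

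$$
|\partial_1^2\psi_{\ell,y}|_1\le4,\qquad
\sum_y|\partial_1^2\psi_{\ell,y}(x)|\le4\cdot2^{-\ell}\,\mathbf 1_{\{x_1\equiv o_1\bmod2^\ell\}} .
$$

The same holds in direction 2. Each $K_\alpha$ is a combination of boundedly many shifts with bounded coefficients.

The first inequality and the partition of unity give

$$
\sum_{y'}|(v_{\ell,y},v_{\ell',y'})|\le C.
$$

The sum of $\psi_{\ell',y'}$ over any set $\{x_1\equiv\text{const}\bmod2^\ell\}$ is at most $2^{\ell'}$. The second inequality therefore gives

$$
\sum_y|(v_{\ell,y},v_{\ell',y'})|\le C\,2^{\ell'-\ell}.
$$

By Schur's test, the block $(\ell,\ell')$ has operator norm at most $C\,2^{-(\ell-\ell')/2}$. Summing over $\ell-\ell'$ shows that the whole matrix has norm at most $C$.

#### Spectral gap

Let $Y_j=1-\hat v_j(\hat v_j,\cdot)$ be the mean of the $j$th heat bath, and let $Y=Y_I\cdots Y_1$. Put $\mathbf e_0=\mathbf e$, $\mathbf e_j=Y_j\mathbf e_{j-1}$ and $\beta_j=(\hat v_j,\mathbf e_{j-1})$. Then

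$$
\|\mathbf e\|^2-\|Y\mathbf e\|^2=\sum_j\beta_j^2,\qquad
(\hat v_j,\mathbf e)=\sum_{j'\le j}(\hat v_j,\hat v_{j'})\,\beta_{j'} .
$$

The matrix bound gives $\sum_j(\hat v_j,\mathbf e)^2\le C\sum_j\beta_j^2$. With (22), this yields

$$
\overline{Y^\dagger Y}\le1-c_0
$$

for some $c_0>0$ depending only on $p$.

Square-integrable functions of a Gaussian vector decompose into orthogonal spaces of Hermite polynomials of degree $r=0,1,\dots$. These spaces are identified with symmetric tensors of rank $r$. The conditional expectation associated with an orthogonal projection $Y_j$ acts on them as $Y_j^{\otimes r}$ [17, 21]. A complete cycle therefore acts as $(Y^\dagger Y)^{\otimes r}$.

Since $0\le Y^\dagger Y\le1$, for every $r\ge1$ we have

$$
\overline{(Y^\dagger Y)^{\otimes r}}\le\overline{Y^\dagger Y}\otimes1^{\otimes(r-1)}\le1-c_0 .
$$

This is (14), and the proof of the theorem is complete.

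## References

1. T. A. Höft and B. K. Alpert, *SIAM J. Sci. Comput.* **39**, A1038 (2017).
2. W. R. Saunders, J. Grant and E. H. Müller, arXiv:2006.16622.
3. X. Gao, S. Jiang, J. Liang and Q. Zhou, *An $O(\log N)$ Monte Carlo method for periodic Coulomb systems*, arXiv:2601.09288.
4. S. C. Kapfer and W. Krauth, *Phys. Rev. E* **94**, 031302 (2016).
5. M. F. Faulkner, L. Qin, A. C. Maggs and W. Krauth, *J. Chem. Phys.* **149**, 064113 (2018).
6. A. C. Maggs and V. Rossetto, *Phys. Rev. Lett.* **88**, 196402 (2002).
7. L. Levrel, F. Alet, J. Rottler and A. C. Maggs, *Local simulation algorithms for Coulombic interactions*, arXiv:cond-mat/0409350.
8. J. Rottler and A. C. Maggs, *J. Chem. Phys.* **120**, 3119 (2004).
9. L. Levrel and A. C. Maggs, *Phys. Rev. E* **72**, 016715 (2005).
10. J. Villasenor and O. Buneman, *Comput. Phys. Commun.* **69**, 306 (1992); T. Zh. Esirkepov, *ibid.* **135**, 144 (2001).
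11. M. Michel, S. C. Kapfer and W. Krauth, *J. Chem. Phys.* **140**, 054116 (2014).
12. K. Fukui and S. Todo, *J. Comput. Phys.* **228**, 2629 (2009).
13. D. M. Ceperley and M. Dewing, *J. Chem. Phys.* **110**, 9812 (1999).
14. D. Bakry, I. Gentil and M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators* (Springer, 2014), Chapter 4.
15. R. W. Hockney and J. W. Eastwood, *Computer Simulation Using Particles* (Adam Hilger, 1988).
16. G. Strang and G. Fix, in *Constructive Aspects of Functional Analysis* (Cremonese, 1973).
17. J. Goodman and A. D. Sokal, *Phys. Rev. D* **40**, 2035 (1989).
18. Y. Kazashi, E. H. Müller and R. Scheichl, arXiv:2407.12149.
19. Z. Xu, Q. Yin and H. Zhou, arXiv:2603.02763.
20. J. Xu, *SIAM Rev.* **34**, 581 (1992).
21. S. Janson, *Gaussian Hilbert Spaces* (Cambridge University Press, 1997), Chapter 4.
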